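# Exact preparation of matrix product states with depth subpolynomial in the bond dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known exact protocol prepares a normal translationally invariant matrix product state (MPS) of length $L$ and bond dimension $\chi$ in depth $\tilde O(\chi^2\log\log L+\chi^4)$. We show that no fixed power of $\chi$ is necessary on long chains, given all-to-all gates and an arbitrarily small constant fraction of additional qubits. First, for every $\delta>0$ we reach depth $\tilde O(\chi^\delta+\log\log L)$ once $L$ exceeds a polynomial in $\chi$, and $\tilde O(\log\log L)$ once it exceeds a quasi-polynomial. Second, we prepare every translationally invariant MPS of such length deterministically in depth $\tilde O(\chi^\delta+\log L)$, with no assumption on its correlations. Finally, for short-range correlated MPS without translational invariance, including independent and identically distributed tensors, we improve the depth from $\tilde O(\chi^4\log L)$ to $\tilde O(\chi^2+\log L)$ for $L\ge\chi^2$. We prove that this last exponent is optimal. All the preparations are exact.

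## I. Introduction

Matrix product states describe many low-energy states of one-dimensional systems [2], and they are a standard format for loading data into a quantum computer [3]. The cost of preparing one depends on its length $L$ and on its bond dimension $\chi$. For highly entangled states, the second dependence dominates.

The sequential circuit has depth $O(\chi^2L)$ [4], and tree circuits have depth $O(\chi^6\log L)$ [5, 6]. Measurements and feed-forward give constant depth for particular families [7]. Methods based on the renormalisation group (RG) [5, 8] prepare normal translationally invariant (TI) MPS to error $\varepsilon$ in depth $\tilde O(\chi^6\log\log(L/\varepsilon))$.

The closest work to ours is that of Murota, Sauvage, Ballarin, Matos and Rinaldi [1]. They make the RG preparation exact through post-selected correction maps and lower its depth to $\tilde O(\chi^2\log\log L+\chi^4)$. For independent and identically distributed (IID) tensors they obtain $\tilde O(\chi^4\log L)$.

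The $\chi^4$ term arises because every short block receives a unitary of dimension about $\chi^2$. Recent synthesis results [9–11] implement such a unitary in depth $O(\log\chi)$, but they need about $\chi^4$ ancillas per block. Mass-production results [12, 13] share work between copies of a unitary, although the bound of [13] still amounts to $\tilde O(\chi^2)$ gates per block.

We keep the number of qubits close to that of the target state and obtain three results.

1. For TI MPS, the exponent of $\chi$ can be made arbitrarily small on chains of polynomial length (Sec. III). The main tool is an exact version of the unitary synthesis recursion of OpenAI [14] that runs on only linearly many qubits (Sec. IV).
2. For short-range correlated MPS, TI or not, a deterministic circuit achieves depth $\tilde O(\chi^2+\chi^4/L+\log L)$ (Sec. V).
3. The $\chi^2$ term is unavoidable without translational invariance, and long chains are necessary for the first result (Sec. VI).

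| Source | States | Length | Depth | Circuit |
|---|---|---|---|---|
| Ref. [1] | Normal TI | | $\tilde O(\chi^2\log\log L+\chi^4)$ | heralded |
| Ref. [1] | IID | | $\tilde O(\chi^4\log L)$ | heralded |
| Theorem 2 | Normal TI | $L\ge\chi^4$ | $\tilde O(\chi+\log\log L)$ | heralded |
| Theorem 2 | Normal TI | $L\ge\chi^{c_\delta}$ | $\tilde O(\chi^\delta+\log\log L)$ | heralded |
| Theorem 3 | Any TI | $L\ge\chi^{c_\delta}$ | $\tilde O(\chi^\delta+\log L)$ | unitary |
| Corollary 1 | Normal TI or IID | any | $\tilde O(\chi^2+\chi^4/L+\log L)$ | unitary |

*Table I. Depths of exact preparations. The terms $\chi^\delta$ disappear for $L\ge2^{c\log^3\chi}$.*

Like the double-logarithmic construction of [1], our circuits use non-local gates. Unlike it, they use a small constant density of ancillas. The results are asymptotic, and the constants in the $\chi^\delta$ bounds are large.

Section II fixes the setting and recalls the results we use. Sections III–VI follow the list above, and the synthesis lemma is proved in the Appendix.

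## II. Background

### A. Problem setting

We wish to prepare, up to normalisation, a nonzero state

$$
|\Psi\rangle=\sum_{i_1,\dots,i_L}\operatorname{tr}\big[XA^{[1],i_1}\cdots A^{[L],i_L}\big]\,|i_1\dots i_L\rangle ,\tag{1}
$$

where all matrices are $\chi\times\chi$ with $\chi\ge2$. The physical dimension $d$ is a fixed power of two. We call the MPS TI if all tensors are equal, whatever the boundary matrix $X$. We write $n=2\lceil\log_2\chi\rceil$ for the number of qubits holding two virtual indices, and $\|\cdot\|$ for the spectral norm.

Circuits consist of arbitrary one- and two-qubit gates with all-to-all connectivity. Depth counts layers of gates, so it bounds the CNOT-depth of [1] up to a constant. We allow $\eta L+\operatorname{polylog}\chi$ ancillas, which start and end in $|0\rangle$, for any fixed $\eta>0$. A *heralded* circuit measures some flag qubits and produces the exact state when they all read zero.

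The notation $\tilde O$ hides powers of $\log\chi$ and constants depending on $d$, $\eta$ and $\delta$. In Theorem 2, Corollary 1 and Remark 2 it also hides, as in [1], a correlation scale of the state. This scale is $\xi\log\Gamma$ or $h$, both defined below, and it enters at most linearly.

### B. RG approach

For an interval $J$, let $A_J^{\mathbf i}$ be the product of its matrices, and let $\mathcal G_J$ be the span of the $\chi^2$ vectors $\sum_{\mathbf i}[A_J^{\mathbf i}]_{\alpha\beta}|\mathbf i\rangle$. Choose a partial isometry $V_J$ from $n$ qubits onto $\mathcal G_J$. If $J$ is the concatenation $J_1J_2$, then $\mathcal G_J\subseteq\mathcal G_{J_1}\otimes\mathcal G_{J_2}$. Hence

$$
V_J=(V_{J_1}\otimes V_{J_2})\,Y_J,\qquad Y_J:=(V_{J_1}\otimes V_{J_2})^\dagger V_J .\tag{2}
$$

The map $Y_J$ is isometric on the support of $V_J$, so it extends to a unitary on $2n$ qubits. This gives the two implementations of $V_J$ due to Malz et al. [5].

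- *Tree.* Halve intervals until they have fewer than $2n$ sites, then apply their isometries directly. This takes $O(\log|J|)$ levels of unitaries on $O(n)$ qubits.
- *Sequential.* Split off one physical site at a time. This takes at most $|J|$ unitaries on $n+\log_2d$ qubits.

Both run inside the qubits of $J$ when $|J|\ge n$.

Given $\sigma\succ0$ with $\operatorname{tr}\sigma^2=1$, define a unit vector and a map by

$$
|\sigma\rangle=\sum_{\alpha\beta}\sigma_{\alpha\beta}|\alpha,\beta\rangle,\qquad
K_J|\alpha,\beta\rangle=\sum_{\mathbf i}[\sigma^{-1}A_J^{\mathbf i}]_{\alpha\beta}\,|\mathbf i\rangle .\tag{3}
$$

When $K_J$ is injective, we take $V_J$ from the polar decomposition $K_J=V_JP_J$.

By a *normal TI MPS* we mean the setting of [1]. There $X=I$, the tensor is left-canonical ($\sum_iA^{i\dagger}A^i=I$), and the iterates of its transfer channel converge to a fixed point $\sigma^2\succ0$. The residual bound of [1] then gives

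$$
\|K_J^\dagger K_J-I\|\le\Gamma e^{-|J|/\xi}.\tag{4}
$$

Here $\Gamma$ is polynomial in the prefactor of the same name in [1], and $\xi$ is the correlation length. If the transfer matrix is not diagonalisable, $\xi$ is taken slightly larger.

### C. Circuit primitives

A circuit *block-encodes* a matrix if that matrix is its block between specified input and output subspaces, with all ancillas in $|0\rangle$. Any contraction on $k$ qubits is block-encoded by a unitary on $k+1$ qubits. We use two known results.

**Lemma 1** (Exact oblivious amplitude amplification [1, 16, 17]). *Suppose a circuit block-encodes $\lambda V$, where $\lambda>0$ is known and $V$ is an isometry, extended by zero if its domain is a subspace. Then $V$ can be implemented exactly with $O(1/\lambda)$ uses of the circuit, of its inverse, and of phases conditioned on the ancillas being zero.*

**Lemma 2** (Parallel synthesis [10, 18]). *With $w\ge1$ ancillas, any $k$-qubit unitary has an exact circuit of depth $\operatorname{poly}(k)(1+4^k/w)$.*

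Specifically, Cao [10, Sec. 4] obtains depth $O(k+4^k\log^2(k+2)/w)$ when $w$ exceeds a constant times $k2^k$. The bound $O(k2^k+4^k/w)$ of [18] covers smaller $w$. See also [9, 11].

## III. Exact preparation of TI MPS

A *uniform layer* applies one $k$-qubit unitary to at most $L$ disjoint registers. The RG circuit of a TI state consists of few such layers. Their cost is given by the following theorem, proved in Sec. IV.

**Theorem 1** (Uniform layers). *Let $k=O(\log\chi)$ and $0<\delta<1$. There are constants $c$ and $c_\delta=O(\delta^{-2}\log^2(2/\delta))$ such that any uniform layer of $k$-qubit unitaries has an exact circuit of depth*

- *(a) $\tilde O(2^{k/2})$ if $L=\Omega(4^k)$;*
- *(b) $\tilde O(\chi^\delta)$ if $L\ge\chi^{c_\delta}$;*
- *(c) $\tilde O(1)$ if $L\ge L_*:=2^{c\log^3\chi}$.*

### A. Normal MPS

We use the all-at-once scheme of [1], compiled layer by layer through Theorem 1.

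**Protocol 1** (Heralded preparation).

1. **Choose a block size.** Set $q=\max\{n,\lceil\xi\ln(2\Gamma L^2)\rceil\}$. Cut the ring into $L'=\lfloor L/q\rfloor$ blocks whose lengths lie in $[q,2q]$ and differ by at most one.
2. **Prepare the bonds.** Prepare $|\sigma\rangle$ on the right virtual index of each block and the left index of the next.
3. **Correct.** With $\epsilon=1/(2L^2)$, block-encode $P_J/\sqrt{1+\epsilon}$ on every block $J$ and measure the flags.
4. **Expand.** Apply $V_J$ to every block.

If $L<q$, we instead prepare the normalised $n$-qubit state $V_{[1,L]}^\dagger|\Psi\rangle$ directly and go to Step 4.

**Theorem 2** (Normal TI MPS). *Protocol 1 prepares a normal TI MPS exactly, with success probability at least $1-1/L$. Its depth is*

$$
D=\begin{cases}
\tilde O(\chi+\log\log L), & L\ge\chi^4,\\
\tilde O(\chi^\delta+\log\log L), & L\ge\chi^{c_\delta},\\
\tilde O(\log\log L), & L\ge L_* .
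\end{cases}\tag{5}
$$

*Proof.* Each bond state cancels one factor $\sigma^{-1}$ in Eq. (3), so

$$
|\Psi\rangle=\Big(\bigotimes_JV_JP_J\Big)|\sigma\rangle^{\otimes L'}.
$$

By Eq. (4), $\|P_J^2-I\|\le\epsilon$. Step 3 is therefore well defined, and it succeeds with probability at least $[(1-\epsilon)/(1+\epsilon)]^{L'}\ge1-2L\epsilon=1-1/L$.

All maps depend on an interval only through its length, and at most two lengths occur at any level of either expansion. Steps 2 and 3 are thus $O(1)$ uniform layers with $k\le n+1$. Step 4 is either $O(\log q)$ uniform layers with $k=O(n)$, or $O(q)$ uniform layers with $k=n+O(1)$.

If $L\ge L_*$, the tree expansion and Theorem 1(c) give depth $\tilde O(\log q)=\tilde O(\log\log L)$. This satisfies all three bounds.

If $L<L_*$, then $\log L=O(\log^3\chi)$ and $q=\tilde O(1)$. We use the sequential expansion, for which $2^k=O(\chi^2)$. Parts (a) and (b) of Theorem 1 give the first two bounds. ∎

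### B. Arbitrary TI MPS

Running the tree over the whole chain removes both the post-selection and the need for normality.

**Theorem 3** (All TI MPS). *Every TI MPS with $L\ge\chi^{c_\delta}$ is prepared exactly by a unitary circuit of depth $\tilde O(\chi^\delta+\log L)$. For $L\ge L_*$ the depth is $\tilde O(\log L)$. The hidden factors depend on neither the tensor nor $X$.*

*Proof.* Since $|\Psi\rangle\in\mathcal G_{[1,L]}$, it suffices to prepare one $n$-qubit state and apply $V_{[1,L]}$. In the tree implementation, the interval lengths within a level differ by at most one. The whole circuit is therefore $O(\log L)$ uniform layers with $k=O(n)$. For $L\ge L_*$ apply Theorem 1(c). Otherwise $\log L=\tilde O(1)$, and Theorem 1(b) applies. ∎

Logarithmic depth is necessary for unitary circuits, as the light-cone bound for the GHZ state shows.

**Remark 1.** Depth $\tilde O(\chi^\delta\log L)$ is possible with $O(\chi^{c_\delta})$ ancillas, independently of $L$. Stop halving intervals once they have fewer than $4n$ sites. Until then, half of the physical qubits are idle and serve as workspace. Then expand the leaves in $O(\log L)$ batches, each containing half of those that remain. The ancillas and the idle qubits of the other half supply the workspace required by Lemma 3 below.

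## IV. Implementation of uniform layers

A *multiplexed* unitary has the form $\sum_x|x\rangle\langle x|\otimes G_x$, and we call the qubits on which $G_x$ acts its *targets*. A multiplexed one-qubit gate amounts to a table look-up. We first show that all copies of a circuit can share their tables, and then express any unitary through few look-ups in small tables.

### A. Sharing tables between copies

The next lemma combines parallel look-up by sorting [19] with phasing by Hamming weight [20]. Only integer counts are computed, so no angle is ever rounded.

**Lemma 3.** *Suppose $U$ is implemented exactly by $Q$ multiplexed one-qubit gates on $\ell$ qubits, ancillas included. For an absolute constant $C$ and any $w\ge C\ell^2$, the unitary $U^{\otimes M}$ has an exact circuit with $w$ ancillas and depth*

$$
O\big(Q\,\ell^7\,\lceil M/w\rceil\,\lceil2^\ell/w\rceil\big).\tag{6}
$$

*Proof.* By the Euler decomposition, a multiplexed one-qubit gate is a product of two Hadamard gates and three diagonal gates. It therefore suffices to treat a diagonal gate $|x\rangle\mapsto e^{i\theta_x}|x\rangle$ on $\ell$ qubits.

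Take a group of $b\le2^\ell$ copies in the basis state $|x_1,\dots,x_b\rangle$. The required phase is $\prod_ve^{i\theta_vN_v}$, where $N_v$ counts the copies with $x_j=v$. One *pass* treats up to $b$ values of $v$, as follows.

1. Create a record $(x_j,1)$ for each copy, and records $(v,0)$ and $(v,2)$ for each value treated.
2. Sort the records lexicographically with Batcher's network [21], storing every comparison bit.
3. Write each record's position next to it. Use the stored bits to route these positions back to the records' original locations.
4. The position of $(v,2)$ minus that of $(v,0)$ equals $N_v+1$. Apply $e^{i\theta_vN_v}$ as one-qubit phases on the bits of these two positions.
5. Undo Steps 1–3.

The network has $O(\ell^2)$ layers of comparators, each of depth $O(\ell)$. A pass thus has depth $O(\ell^3)$. It uses at most $Cb\ell^2$ ancillas, including the workspace of the $b$ copies.

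Choose $b=\min\{2^\ell,\lfloor w/(C\ell^2)\rfloor\}$. Each diagonal gate then takes $O(\ell^2\lceil2^\ell/w\rceil)$ passes. Running as many groups in parallel as the ancillas allow treats $\Omega(w/\ell^2)$ copies at a time. Hence $O(\ell^2\lceil M/w\rceil)$ batches suffice. ∎

### B. Synthesis on few qubits

Equation (6) is useful when $L\gtrsim2^\ell$, so chains of polynomial length require $\ell=O(k)$. OpenAI [14] showed that a $k$-qubit unitary can be approximated with $\operatorname{poly}(k)$ look-ups on $\operatorname{poly}(k)$ qubits. Berry, Rawat, Simon and Low [15] reduced the number of qubits to $\tilde O(k^2)$, which still corresponds to superpolynomial $L$. The following trade-off, proved in the Appendix, reaches linear width and is exact.

**Lemma 4** (Narrow exact synthesis). *Let $p\ge4$ be a power of two. Every $k$-qubit unitary is implemented exactly by $Q$ multiplexed one-qubit gates on $\ell$ qubits, where*

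$$
Q=p^{O(\lceil k/p\rceil)},\qquad \ell=k+O\big(p^3\lceil k/p\rceil\big).\tag{7}
$$

*Proof of Theorem 1.* We apply Lemma 3 with $M\le L$ and $w\ge\eta L$. Whenever $2^\ell=O(L)$ and $\ell=\operatorname{polylog}\chi$, the depth is $\tilde O(Q)$.

(a) We use a Grover-type construction, in the spirit of Rosenthal [22]. With $O(k)$ multiplexed gates, map $|x\rangle|0\rangle$ to $|x\rangle\otimes U|x\rangle$, apply Hadamard gates to the first register, and swap the registers. This block-encodes $2^{-k/2}U$. Lemma 1 gives $Q=O(k2^{k/2})$ with $\ell=2k$.

(b) Take $p$ to be a sufficiently large constant of order $\delta^{-1}\log(2/\delta)$. Equation (7) gives $Q=O(\chi^\delta)$ and $2^\ell=O(\chi^{c_\delta})$ with $c_\delta=O(p^2)$.

(c) Take $k\le p\le4k$. Then $Q=\operatorname{poly}(k)$ and $\ell=O(k^3)$. ∎

## V. Non-translationally invariant MPS

When the tensors differ, tables can no longer be shared. We instead make the expensive operations rare, so that each can use the ancillas of a long stretch of the chain. Long sequential segments run in parallel, as in [23], and they are joined by a tree of amplified isometries, as in [17].

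Throughout this section the tensors are left-canonical and $X$ is arbitrary. Each tensor is then an isometry from its right bond to its left bond and physical site. We call an interval $J$ *mixing* if, for some $\sigma$ in Eq. (3),

$$
\tfrac12I\le K_J^\dagger K_J\le\tfrac32I .\tag{8}
$$

This condition involves only the tensors in $J$, and its accuracy does not depend on $L$.

**Theorem 4** (Short-range correlated MPS). *Let $h\le g$, and suppose that every $g$ consecutive sites contain a mixing interval of length $h$. Then $|\Psi\rangle$ is prepared exactly by a unitary circuit of depth*

$$
\tilde O\big(h\chi^2+g(1+\chi^4/L)+\log L\big).\tag{9}
$$

*Proof.* Let $q=\max\{g,C'\chi^2\}$, with the constant $C'$ large enough that $\eta q$ ancillas can hold the $O(n)$ virtual and flag qubits used below.

Cut the chain into a prefix of fewer than $g$ sites, followed by blocks that each begin with a mixing interval of length $h$. To do so, start the first block within the first $g$ sites. While at least $3q$ sites remain, start the next block between $q$ and $2q$ sites further on. Then all blocks have lengths in $[q,3q]$, unless there is a single shorter block. If $L<g$, the whole chain is the prefix.

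Let $J=HR$ be any union of consecutive blocks, with initial mixing interval $H$ and remainder $R$. Use the matrix $\sigma_J$ of $H$ to define $K_J$. Writing $A_R$ for the isometry formed by the tensors of $R$, we have

$$
K_J=(K_H\otimes I)(I_\chi\otimes A_R).\tag{10}
$$

So $J$ also satisfies Eq. (8), and both $P_J$ and $P_J^{-1}$ have norm at most $\sqrt2$. The circuit has three stages, and we synthesise every unitary in it by Lemma 2.

*Root.* Let $J_0$ be the prefix and $J$ the rest of the chain. Then $|\Psi\rangle=(V_{J_0}\otimes V_J)|\phi\rangle$ for a state $|\phi\rangle$ of two $n$-qubit registers. By its Schmidt decomposition, $|\phi\rangle$ is prepared by three $n$-qubit unitaries and a layer of CNOT gates. We then apply $V_{J_0}$ sequentially. With all ancillas available, this stage has depth $\tilde O(g(1+\chi^4/L))$.

*Tree.* Split $J$ into its blocks along a balanced binary tree, giving each node ancillas in proportion to its length. For a node $J=J_1J_2$, Eq. (3) implies

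$$
K_J=(K_{J_1}\otimes K_{J_2})(I_\chi\otimes|\sigma_{J_2}\rangle\otimes I_\chi).
$$

The isometry in Eq. (2) therefore factorises as

$$
Y_J=(P_{J_1}\otimes P_{J_2})(I_\chi\otimes|\sigma_{J_2}\rangle\otimes I_\chi)P_J^{-1}.\tag{11}
$$

Four unitaries on at most $n+1$ qubits each block-encode $Y_J/2^{3/2}$. Lemma 1 then implements $Y_J$ in depth $\tilde O(1+\chi^4/|J|)$. The lengths $|J|\ge q$ grow geometrically towards the root, so the whole tree has depth $\tilde O(\log L+\chi^4/q)$.

*Blocks.* For a block $B=HR$, Eq. (10) gives

$$
V_B=(V_H\otimes I)\big[(P_H\otimes I)(I_\chi\otimes A_R)P_B^{-1}\big].\tag{12}
$$

The bracket is an isometry because $V_B$ and $V_H$ are. We block-encode half of it, applying $A_R$ one tensor at a time, and amplify by Lemma 1. The conditional phases have depth $O(|B|+n)$. We then apply $V_H$ sequentially.

With $w_B$ ancillas, the depth of this stage is

$$
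\tilde O\big(|B|(1+\chi^2/w_B)+h(1+\chi^4/w_B)\big).
$$

Dividing all the ancillas among the blocks gives $w_B=\Omega(|B|)$ and $w_B=\Omega(\min\{q,L\})$. The depth is thus $\tilde O(g+h\chi^2+h\chi^4/L)$. Adding the three stages proves Eq. (9). ∎

**Corollary 1.** *A unitary circuit of depth $\tilde O(\chi^2+\chi^4/L+\log L)$ exactly prepares any normal TI MPS. The same holds with probability at least $1-L^{-2}$ for IID tensors satisfying the decoherence assumptions of [24], as used in [1].*

*Proof.* For normal TI MPS, Eq. (4) allows $g=h=\lceil\xi\ln(2\Gamma)\rceil$.

In the IID case, the blockwise convergence theorem of [1], which rests on [24], shows that $K_{[1,h]}^\dagger K_{[1,h]}\to I$ almost surely as $h\to\infty$, for a suitable random $\sigma\succ0$. Hence there is an $h$, depending only on the distribution, such that an interval of length $h$ is mixing with probability at least $1/2$.

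Divide the chain into cells of length $h$. These are independent, so the probability that some $3\lceil\log_2L\rceil$ consecutive cells all fail to mix is at most $L\cdot L^{-3}$. Outside this event, Theorem 4 applies with $g=4h\lceil\log_2L\rceil$. Finally, $\chi^4\log L/L=\tilde O(1+\chi^4/L)$. ∎

**Remark 2.** A normal TI MPS with $\xi\ln(2\Gamma)\le L\le\chi$ can be prepared in depth $\tilde O(\chi^3)$. Apply the $L$ tensors to one half of a maximally entangled pair, in depth $\tilde O(\chi^2)$ by Lemma 2, and project back onto that pair. This yields $|\Psi\rangle/\chi$, where $\langle\Psi|\Psi\rangle\ge1/2$ by Eq. (4). Lemma 1 finishes the preparation in $O(\chi)$ rounds. The $\chi^4$ term of [1] is therefore reduced by a power of $\chi$ at every length beyond the correlation scale.

## VI. Lower bounds

The following bounds use the standard parameter-counting method, as in [10, 18].

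**Theorem 5.** *Consider exact preparations on $O(L)$ qubits, heralded or not.*

*(a) Let $d=2$, let $\chi$ be a power of two, and let $L\ge2\log_2\chi$. For IID Haar-random left-canonical tensors and $X=|1\rangle\langle1|$, the depth is $\Omega(\chi^2/\log\chi)$ almost surely. The bound also holds for some chains that satisfy the hypothesis of Theorem 4 with $g=h=2\log_2\chi$.*

*(b) For $d=4$, $\chi\ge6$ and $L$ any multiple of a period $O(\log\chi)$, some TI MPS require depth $\Omega(\chi^2/L)$. Some require depth $\Omega(\chi)$ from unitary nearest-neighbour circuits on a line with $O(1)$ qubits per site.*

*Proof.* At depth $D$ there are finitely many circuit layouts, each with $O(LD)$ real parameters. The scalar multiples of their outputs form a semialgebraic set of dimension $O(LD)$.

(a) The map from tensors to $|\Psi\rangle$ is polynomial on a connected manifold. Its image contains every normalised open-boundary MPS of bond dimension at most $\chi$, since the isometries of a canonical form can be extended to $\mathbb C^\chi$. In particular it contains all products of arbitrary states on $2\log_2\chi$ consecutive qubits. These form a set of dimension $\Omega(L\chi^2/\log\chi)$.

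By analyticity, the map has at least this rank almost everywhere. A semialgebraic set of smaller dimension therefore has a preimage of measure zero, which proves the first claim.

For the second claim, view the bond as $r=\log_2\chi$ qubits. Let $G$ be a Hadamard gate on the first qubit followed by a cyclic shift, and set $A^i=GZ_1^i/\sqrt2$, where $Z_1$ is the Pauli operator on the first qubit. For $t=1,\dots,2r$, the operators $G^tZ_1G^{-t}$ run through the Pauli $X$ and $Z$ operators of all $r$ qubits. The products of $2r$ matrices $A^i$ thus form an orthogonal basis of unitaries, scaled by $1/\chi$.

It follows that $K_J$ is unitary for $|J|=2r$ and $\sigma=I/\sqrt\chi$. Equation (8) persists in a neighbourhood of these tensors, and that neighbourhood has positive measure.

(b) Let $r$ be the largest even integer with $3\cdot2^{r/2}\le\chi$. Place an arbitrary $r$-qubit state $|\phi\rangle$ in levels $0,1$ of $r$ sites, and sum the $r+1$ translates of $(|2\rangle|\phi\rangle)^{\otimes L/(r+1)}$. Arranging the tensors of one period in block-cyclic form represents this sum as a TI MPS of bond dimension $\sum_{j=0}^r\min\{2^j,2^{r-j}\}\le\chi$.

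The reduced state of the first $r+1$ sites determines $|\phi\rangle$, which has $\Omega(\chi^2)$ parameters. Hence $LD=\Omega(\chi^2)$ for generic $|\phi\rangle$. On a line, only $O(D(D+r))$ gates lie in the light cone of these sites, so $D=\Omega(\chi)$. ∎

## VII. Conclusion

With all-to-all gates and a linear number of qubits, translational invariance changes how the preparation depth depends on the bond dimension. Short-range correlated chains with site-dependent tensors need depth of order $\chi^2$ in the worst case, up to logarithms, and Theorem 4 attains this dependence for $L\ge\chi^2$. For TI chains of polynomial length, any positive exponent is attainable. On chains of quasi-polynomial length, only polylogarithmic factors remain.

Three questions are left open. We do not know whether depth polylogarithmic in $\chi$ is possible at polynomial length, where Theorem 5(b) demands only $L=\tilde\Omega(\chi^2)$. We also do not know whether the ancillas can be removed entirely, or whether the $\chi^2$ bound holds for site-dependent tensors without any mixing assumption.

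## Appendix: Proof of Lemma 4

The underlying mechanism is due to OpenAI [14]. One feeds part of the output of a unitary back into its input through variable phases, and calls the resulting smaller matrix once, between two encoders.

That construction labels individual coordinates, so each step adds at least $\Omega(k)$ qubits. We label whole blocks of coordinates, keep only the first-order term of each encoder, and control the error by averaging. Each step then adds $O(p)$ qubits, independently of $k$. We add the remaining error back exactly, an idea also used in [9, 10].

### 1. Conventions

Let $k\ge2$, $k'=\max\{k-p,1\}$ and $s=2^{k'-1}$. Then $\mathbb C^{2^k}=\mathbb C^u\otimes\mathbb C^s$ with $u\le2^{p+1}$. A *small gate* is a multiplexed unitary with at most $k'$ targets and any number of controls. We will reduce a $k$-qubit unitary to small gates.

The layout of every circuit below depends only on the dimensions. A family of such circuits can therefore be multiplexed at no cost, by adding controls to each gate. The following operations take $O(b)$ small gates and $O(b)$ ancillas.

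- *A permutation of $b$ bits' basis states.* Write the image into a new register, erase the input using the image, and swap the registers.
- *An isometry $V:\mathbb C^s\to\mathbb C^{2^b}\otimes\mathbb C^s$.* Write $V=\sum_x|x\rangle\otimes V_x$ according to the first output bit, and take polar decompositions $V_x=V'_xP_x$ with $V'_x$ isometric. The isometry $\sum_x|x\rangle\otimes P_x$ is one small gate. Continue with $V'_x$, controlled on $x$.

The second operation covers state preparation and, with one flag qubit, contractions on the input space $\mathbb C^s$.

**Lemma A1.** *Let $0\le\Theta\le I$ act on $\mathbb C^s$, and let $\tau=\operatorname{tr}\Theta/s$. There is a random unitary $R$, taking at most $p$ values, with $\mathbb E\,R\Theta R^\dagger\le(\tau+1/p)I$.*

*Proof.* Order an eigenbasis by decreasing eigenvalue. If $s\le p$, average over all its cyclic shifts. Otherwise cut it into $p$ consecutive groups of equal size and average over the cyclic shifts of the groups. Each resulting eigenvalue is the mean of $p$ original eigenvalues, one from each group. The first is at most $1$, and each of the others is at most the mean of the preceding group. The group means sum to $p\tau$. ∎

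### 2. One reduction step

**Lemma A2.** *Let $u\le2^{p+1}$, $m=\lceil u/p\rceil$ and $u'=(p-1)m$. Suppose one layout of small gates block-encodes $\lambda W$ for every contraction $W$ on $\mathbb C^{u'}\otimes\mathbb C^s$. Then a layout with $O(p)$ more qubits and $O(p)$ more small gates block-encodes $\lambda Y/(1+32/p^2)$ for every contraction $Y$ on $\mathbb C^u\otimes\mathbb C^s$.*

*Proof.* Pad $Y$ with zeros so that $u=pm$. Writing $Y=V|Y|$ with $V$ unitary, $Y$ is the mean of the two unitaries $V(|Y|\pm i\sqrt{I-|Y|^2})$. We treat each of them in the same way, and call it $U$.

*Feedback.* The space is a direct sum of $p$ sectors $\mathbb C^m\otimes\mathbb C^s$, with projectors $\Pi_1,\dots,\Pi_p$. Pick an input sector $i$ and an output sector $j$, and write

$$
U=\begin{pmatrix}U_{00}&U_{01}\\U_{10}&U_{11}\end{pmatrix}.
$$

The index $1$ denotes the chosen sector, and $0$ denotes the rest, which we identify with $\mathbb C^{u'}\otimes\mathbb C^s$. For a unitary $Z$ on $\mathbb C^m\otimes\mathbb C^s$ and $|z|<1$, define

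$$
W(z)=U_{00}+zU_{01}Z(I-zU_{11}Z)^{-1}U_{10}=\sum_{t\ge0}z^tW_t .\tag{A1}
$$

Given $\psi$, the vector $v=(I-zU_{11}Z)^{-1}U_{10}\psi$ satisfies $U(\psi,zZv)=(W(z)\psi,v)$. Comparing norms shows that $W(z)$ is a contraction. By positivity of the Fejér kernel,

$$
\widehat W(z)=\sum_{t<p^2}(1-t/p^2)\,z^tW_t
$$

is a contraction for $|z|<1$, and by continuity also for $|z|=1$.

From now on $z$ is a uniformly random $p^2$-th root of unity. Define the block rows

$$
E=\big(I,\ \bar z\,U_{10}^\dagger Z^\dagger\big),\qquad F=\big(I,\ z\,U_{01}Z\big).\tag{A2}
$$

Let $\Lambda=ZU_{11}U_{11}^\dagger Z^\dagger$ act on sector $i$, and let $\Lambda'=Z^\dagger U_{11}^\dagger U_{11}Z$ act on sector $j$, both extended by zero. We have $W_1=U_{01}ZU_{10}$ and $W_2=U_{01}ZU_{11}ZU_{10}$. Unitarity gives $U_{10}U_{10}^\dagger=I-U_{11}U_{11}^\dagger$ and $U_{01}^\dagger U_{01}=I-U_{11}^\dagger U_{11}$. Therefore

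$$
G:=\begin{pmatrix}W_0&W_1U_{10}^\dagger Z^\dagger\\ Z^\dagger U_{01}^\dagger W_1&Z^\dagger U_{01}^\dagger W_2U_{10}^\dagger Z^\dagger\end{pmatrix}=(I-\Lambda')\,U\,(I-\Lambda).\tag{A3}
$$

Averaging over $z$ selects exactly these coefficients, with their Fejér weights:

$$
\mathbb E_z\,F^\dagger\widehat WE=G-p^{-2}(G\Pi_i+\Pi_jG).\tag{A4}
$$

*Averaging.* Choose $i$ and $j$ uniformly and independently, and set

$$
Z\,|v\rangle|\phi\rangle=(-1)^{y\cdot(v+x)}\,|v+x\rangle\otimes R|\phi\rangle .\tag{A5}
$$

Here $x\in\mathbb Z_m$ and $y\in\{0,1\}^{\lceil\log_2m\rceil}$ are uniform. The sum $v+x$ is reduced modulo $m$ and read in binary in the exponent.

Let $\Theta$ and $\Theta'$ be the partial traces over $\mathbb C^m$ of $U_{11}U_{11}^\dagger/m$ and $U_{11}^\dagger U_{11}/m$. The average over $y$ removes off-diagonal blocks, and the average over $x$ equalises the diagonal ones. On the respective sectors,

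$$
\mathbb E_{x,y}\Lambda=I_m\otimes R\Theta R^\dagger,\qquad \mathbb E_{x,y}\Lambda'=I_m\otimes R^\dagger\Theta'R .
$$

Both $\Theta$ and $\Theta'$ lie between $0$ and $I$, and both have normalised trace

$$
\tau_{ij}=\operatorname{tr}(\Pi_jU\Pi_iU^\dagger)/(ms).
$$

The matrix $(\tau_{ij})$ is doubly stochastic. For each pair $(i,j)$, Lemma A1 supplies independent $R_1$ and $R_2$ such that $\mathbb E R_1\Theta R_1^\dagger$ and $\mathbb E R_2^\dagger\Theta'R_2$ are at most $(\tau_{ij}+1/p)I$. With $R=R_2R_1$, the same bound holds for both $\mathbb ER\Theta R^\dagger$ and $\mathbb ER^\dagger\Theta'R$. Consequently

$$
\mathbb E\Lambda\le\frac1{p^2}\sum_{i,j}\Big(\tau_{ij}+\frac1p\Big)\Pi_i=\frac2{p^2}I ,
$$

and likewise for $\Lambda'$. Since $0\le\Lambda,\Lambda'\le I$, the Cauchy–Schwarz inequality gives

$$
\|\mathbb E\,\Lambda'U\Lambda\|\le\|\mathbb E\Lambda'^2\|^{1/2}\|\mathbb E\Lambda^2\|^{1/2}\le2/p^2 .
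$$

Combining these three bounds with Eqs. (A3), (A4) and $\|G\|\le1$, we find

$$
\Delta:=U-\mathbb E\,F^\dagger\widehat WE,\qquad\|\Delta\|\le\gamma:=8/p^2 .\tag{A6}
$$

*Exactness.* Divide the sectors into two halves, which cuts $\Delta$ into four quadrants. Each quadrant has norm at most $\gamma$, and it avoids some input sector and some output sector. It therefore equals $\gamma F^\dagger\widehat WE$ with $E=F=(I,0)$ and a suitable contraction $\widehat W$ on the smaller space.

Hence $Y/(1+4\gamma)$ is exactly a convex combination of terms $\mathbb E_{z,y}F^\dagger\widehat WE$. A term is specified by one of the two unitaries, together with either $(i,j,x,R)$ or a quadrant. There are $O(p^4m)=2^{O(p)}$ terms.

*Circuit.* Each term equals $\mathcal F^\dagger\big(\bigoplus_{z,y}\widehat W\big)\mathcal E$, where

$$
\mathcal E=N^{-1/2}\sum_{z,y}|z,y\rangle\otimes E ,
$$

$N$ is the number of pairs $(z,y)$, and $\mathcal F$ is defined likewise from $F$.

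Outside sector $i$, the map $\mathcal E$ only renumbers the sectors and appends the uniform state of the label register $|z,y\rangle$. On a vector $|v\rangle|\phi\rangle$ inside sector $i$, it produces

$$
\Big(N^{-1/2}\sum_{z,y}\bar z\,(-1)^{y\cdot v}|z,y\rangle\Big)\otimes U_{10}^\dagger\big(|v-x\rangle\otimes R^\dagger|\phi\rangle\big).
$$

The label states are Fourier basis states, distinct for distinct $v$ and orthogonal to the uniform state. We can therefore block-encode $\mathcal E$ in three steps.

1. Apply a permutation that renumbers the other sectors and, in sector $i$, moves $v$ into the label register as the corresponding nonzero frequency.
2. Controlled on a nonzero frequency, apply the displayed contraction to $|\phi\rangle\in\mathbb C^s$.
3. Fourier transform the label register.

This takes $O(p)$ small gates and $O(p)$ qubits. The map $\mathcal F$ is treated in the same way, with the character $z(-1)^{y\cdot(v+x)}$, the contraction $|\phi\rangle\mapsto U_{01}(|v+x\rangle\otimes R|\phi\rangle)$, and its own flag qubit. The quadrant terms use zero contractions.

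Finally, prepare a selector register of $O(p)$ qubits whose amplitudes are the square roots of the convex weights. Controlled on it, apply the circuit for $\mathcal E$, then the assumed circuit for $\lambda\widehat W$ multiplexed on $(z,y)$, then the inverse circuit for $\mathcal F$. Unprepare the selector. The result block-encodes $\lambda Y/(1+4\gamma)$ and calls the assumed circuit once. ∎

### 3. Recursion

Lemma A2 replaces $u$ by $u'\le(1-1/p)u+p$, and it preserves the condition $u\le2^{p+1}$. After $p^2$ steps, the first tensor factor has dimension at most

$$
2^{p+1}e^{-p}+p^2<2p^2 .
$$

Any contraction on the remaining space is a block of a unitary on $k'+2\log_2p+1$ qubits. The cosine–sine decomposition [25] writes a unitary as one multiplexed rotation and two multiplexed unitaries with one target fewer. Iterating it, $O(p^2)$ small gates block-encode the remaining contraction with $\lambda=1$.

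Applying Lemma A2 $p^2$ times, any $k$-qubit unitary is block-encoded with the known amplitude

$$
(1+32/p^2)^{-p^2}\ge e^{-32}.
$$

This uses $O(p^3)$ small gates and $O(p^3)$ ancillas. The conditional phases in Lemma 1 are themselves small gates. The unitary is therefore implemented exactly within the same bounds, and all ancillas return to zero.

Each small gate is a multiplexed unitary with at most $\max\{k-p,1\}$ targets, so the same construction applies to it. After at most $\lceil k/p\rceil$ rounds, only multiplexed one-qubit gates remain. Each round multiplies the gate count by $O(p^3)$. It adds only $O(p^3)$ qubits, because all gates of a round reuse the same ancillas. This proves Eq. (7). ∎
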